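\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[Periodicity of Floer homology via the Liouville flow]{Periodicity of Floer homology of Liouville domains via the Liouville flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Uljarevi\'c's theorem that a fibered Dehn twist of finite order makes the Floer homology of a Liouville domain periodic in the slope. The deformation argument that earlier proofs use to obtain a Hamiltonian loop is replaced by a single formula.
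\end{abstract}
\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{U}. The theorem relates the symplectic mapping class group of a Liouville domain to the groups $HF(\id,a)$, the Floer homology over $\Z_2$ of a Hamiltonian with slope $a$ at infinity. The mapping class in question is the fibered Dehn twist (Definition~\ref{def:twist} below).

\begin{theorem}[{\cite[Theorem~1.1]{U}}]\label{thm:main}
Suppose that the boundary of a Liouville domain $(W,\lambda)$ is connected and has 1-periodic Reeb flow, and that the fibered Dehn twist has finite order $\ell$ in $\pi_0\Symp_c(W,d\lambda)$. Then
\[HF(\id,a)\cong HF(\id,a+\ell)\]
for every $a\in\R$ that is not a period of a Reeb orbit.
\end{theorem}

There are two proofs in \cite{U}. The first constructs Floer homology for exact symplectomorphisms and establishes its isotopy invariance. The second \cite[Remark~3.4]{U} is the shortest one known to us. It produces a Hamiltonian loop that turns $\ell$ times along the Reeb flow at infinity, and uses it to change variables in the Floer equation. This use of loops goes back to Seidel \cite{S97}; see also Ritter \cite{R}.

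The change of variables is an application of the chain rule. The work lies in finding the loop, because the hypothesis supplies only a \emph{symplectic} isotopy. To make it Hamiltonian, both proofs introduce the group of exact symplectomorphisms. They rely on Giroux's result, proved by a Moser-type deformation, that its inclusion into $\Symp_c(W,d\lambda)$ is a homotopy equivalence (\cite{BG}, \cite[Lemma~3.3]{U}), and on a further lemma that paths in it are Hamiltonian \cite[Lemma~2.33]{U}. Later work meets the same obstacle. Merry and Uljarevi\'c \cite{MU} quote Giroux's result, Cant, Hedicke and Kilgore \cite{CHK} appeal to the vanishing of the flux group, and Drobnjak \cite{Dr}, who treats non-exact fillings, assumes $H^1(W)=0$.

We replace this whole part of the argument by one observation. Let $D$ be the map of the Liouville flow that doubles $\lambda$. \emph{For every symplectic isotopy $g_t$ of the completion of $W$, the isotopy}
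\begin{equation}\label{eq:word}
\psi_t:=g_t^{-1}\circ D^{-1}\circ g_t^{2}\circ D
\end{equation}
\emph{is Hamiltonian.} Indeed, squaring doubles the flux, conjugating by $D$ halves it, and $g_t^{-1}$ removes it. If $g_t$ commutes with $D$ near infinity, then $\psi_t=g_t$ there, so the rotation at infinity survives. Exact symplectomorphisms do not appear, and no auxiliary vector field has to be integrated.

The new point is formula \eqref{eq:word}, which we have not seen elsewhere. The strategy of using a loop is that of \cite{U}, and the change of variables is reproved here for completeness. The ingredients of \eqref{eq:word} are familiar. Additivity of the flux is classical \cite[Section~10.2]{MS}, and conjugation by the Liouville flow is the usual way to shrink supports, as in \cite[Lemma~4.12]{U}. Related scaling arguments were used by Humili\`ere \cite{H} for the Calabi invariant and by Arnaud and Fejoz \cite{AF} for Liouville classes.

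Section~\ref{sec:HF} recalls the definition of $HF(\id,a)$ and carries out the change of variables. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:gen} shows that the same proof gives the extension to arbitrary loops of contactomorphisms.

\subsection{Notation and conventions}
We fix a Liouville domain $(W,\lambda)$ with connected boundary $M$, and put $\omega:=d\lambda$, $\beta:=\lambda|_M$ and $\xi:=\ker\beta$. We write $R$ for the Reeb vector field of $\beta$ and $\sigma_t$ for its flow. The completion $\hat W$ contains $M\times(0,\infty)$, with coordinates $(x,r)$ and $\lambda=r\beta$, and $W$ is the complement of $\{r>1\}$. We set $\hat\sigma_t(x,r):=(\sigma_t(x),r)$. ``Near infinity'' means for all sufficiently large $r$.

The Liouville vector field equals $r\partial_r$ on $M\times(0,\infty)$, so it is complete. Its time-$\log 2$ map $D:\hat W\to\hat W$ is isotopic to the identity and satisfies
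\[D^*\omega=2\omega,\qquad D(x,r)=(x,2r).\]

Isotopies are smooth and start at the identity. A \textbf{loop} is an isotopy $\{g_t\}_{t\in\R}$ with $g_{t+1}=g_t$. Our sign convention is $dH=\omega(X_H,\cdot)$, and $\psi^H_t$ is the isotopy generated by $H$. Thus the Hamiltonian $ar$ generates $\hat\sigma_{-at}$. The group $\Symp_c(W,\omega)$ consists of the symplectomorphisms supported in the interior of $W$, which we extend to $\hat W$ by the identity, and $\pi_0\Symp_c(W,\omega)$ is its group of isotopy classes.

\section{Floer homology of a Liouville domain}\label{sec:HF}

\subsection{Floer data}
\begin{definition}
A number $a\in\R$ is \textbf{admissible} if $\sigma_a$ has no fixed points, that is, if $a$ is not a period of a Reeb orbit. For such $a$, \textbf{Floer data} of slope $a$ consists of a Hamiltonian $H_t$ and $\omega$-compatible almost complex structures $J_t$ on $\hat W$, both 1-periodic in $t$, such that near infinity
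\begin{equation}\label{eq:infinity}
H_t=ar,\qquad J_t\xi=\xi,\qquad J_t\partial_r=R.
\end{equation}
\end{definition}

\begin{definition}
A \textbf{trajectory} of $(H,J)$ is a solution $u:\R\times\R/\Z\to\hat W$ of
\[\dbar_{H,J}u:=\partial_su+J_t(u)\big(\partial_tu-X_{H_t}(u)\big)=0\]
that converges to 1-periodic orbits of $H$ as $s\to\pm\infty$. The data is \textbf{regular} if the fixed points of $\psi^H_1$ are nondegenerate and the linearization $L_u:W^{1,p}\to L^p$ ($p>2$) of $\dbar_{H,J}$ is onto at every trajectory $u$.
\end{definition}

\subsection{Chain complex}
For regular data, $CF(H,J)$ is the $\Z_2$-vector space spanned by all 1-periodic orbits of $H$, contractible or not. Its differential counts trajectories of Fredholm index one, up to translation in $s$. Regular data exists for every admissible slope $a$, and the homology of $CF(H,J)$ depends, up to isomorphism, only on $a$. This homology is $HF(\id,a)$. The construction is standard \cite{V,S08}, and our conventions are those of \cite{U}. We use nothing from Floer theory beyond this definition.

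\subsection{Naturality}
The next lemma is the change of variables of \cite{S97} and \cite[Section~2.7]{U}.

\begin{lemma}\label{lem:nat}
Suppose that a 1-periodic Hamiltonian $K_t$, equal to $\ell r$ near infinity, generates a loop $\psi_t$. Then $HF(\id,a)\cong HF(\id,a+\ell)$ for every admissible $a$.
\end{lemma}

\begin{proof}
Near infinity $\psi_t=\hat\sigma_{-\ell t}$. In particular $\sigma_\ell=\id$, so $a+\ell$ is admissible. Take regular data $(H,J)$ of slope $a+\ell$ and put
\begin{equation}\label{eq:data}
\tilde H_t:=(H_t-K_t)\circ\psi_t,\qquad \tilde J_t:=\psi_t^*J_t.
\end{equation}
Since $\hat\sigma_{-\ell t}$ preserves $r$, $\partial_r$, $R$ and $\xi$, this is Floer data of slope $a$.

If $u(s,t)=\psi_t(\tilde u(s,t))$, the chain rule gives
\[\partial_su=d\psi_t(\partial_s\tilde u),\qquad
\partial_tu-X_{H_t}(u)=d\psi_t\big(\partial_t\tilde u-X_{\tilde H_t}(\tilde u)\big).\]
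Consequently
\begin{equation}\label{eq:conj}
\psi^H_t=\psi_t\circ\psi^{\tilde H}_t
\qquad\text{and}\qquad
\dbar_{H,J}u=d\psi_t\big(\dbar_{\tilde H,\tilde J}\tilde u\big).
\end{equation}
So $\psi_t$ identifies the orbits and the trajectories of the two pairs, and the time-one maps of $H$ and $\tilde H$ coincide. Differentiating the second identity at a trajectory gives $L_u\circ d\psi_t=d\psi_t\circ L_{\tilde u}$. Here $d\psi_t$ acts as an isomorphism on $W^{1,p}$ and on $L^p$, because a trajectory has relatively compact image and bounded derivative. Hence $(\tilde H,\tilde J)$ is regular, and corresponding trajectories have equal index. The complexes $CF(\tilde H,\tilde J)$ and $CF(H,J)$ are therefore isomorphic.
\end{proof}

\section{Fibered Dehn twists of finite order}\label{sec:main}

\subsection{Proof of the main result}
\begin{definition}[\cite{S00,BG}]\label{def:twist}
Suppose $\sigma_1=\id$. Choose a smooth function $v:[0,\infty)\to\R$ that vanishes near $0$ and equals $-1$ for $r\geqslant0.95$. The Hamiltonian $-\int_0^rv$, extended by zero to $\hat W$, generates the flow given by
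\[\rho_t(x,r)=\big(\sigma_{tv(r)}(x),r\big)\]
on $M\times(0,\infty)$ and by the identity elsewhere. The \textbf{fibered Dehn twist} is $\tau:=\rho_1\in\Symp_c(W,\omega)$. The possible choices of $v$ form a convex set, so they all give the same isotopy class.
\end{definition}

\begin{lemma}\label{lem:word}
For every symplectic isotopy $g_t$ of $\hat W$, the isotopy
\[\psi_t:=g_t^{-1}\circ D^{-1}\circ g_t^2\circ D\]
is generated by a Hamiltonian $K_t$. If $g_t$ is a loop, then so is $\psi_t$, and $K_t$ can be chosen 1-periodic.
\end{lemma}

\begin{proof}
For a symplectic isotopy $f_t$ with $\partial_tf_t=X^f_t\circ f_t$, consider the closed 1-form $\theta^f_t:=\omega(X^f_t,\cdot)$. The isotopies $f_tg_t$ and $D^{-1}f_tD$ have vector fields $X^f_t+(f_t)_*X^g_t$ and $D^*X^f_t$. Since $f_t$ and $g_t$ preserve $\omega$ and $D^*\omega=2\omega$, both are symplectic, and
\[\theta^{fg}_t=\theta^f_t+(f_t)_*\theta^g_t,\qquad
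\theta^{D^{-1}fD}_t=\tfrac12D^*\theta^f_t.\]
The maps $f_t$ and $D$ are isotopic to the identity, so they act trivially on $H^1(\hat W;\R)$. Applying the two rules to the equation $g_t\psi_t=D^{-1}g_t^2D$, we get
\[[\theta^g_t]+[\theta^\psi_t]=\tfrac12\big([\theta^g_t]+[\theta^g_t]\big).\]
Thus $\theta^\psi_t$ is exact for every $t$. Integrating it from a fixed base point gives a primitive $K_t$ that is smooth in $t$. If $g_t$ is 1-periodic, then so are $\psi_t$, $\theta^\psi_t$ and $K_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis there is an isotopy $\phi_t$, $t\in[0,1]$, in $\Symp_c(W,\omega)$ from the identity to $\tau^\ell=\rho_\ell$. Reparametrize it to be constant near both ends, and put
\[g_t:=\rho_{\ell t}\circ\phi_t^{-1}.\]
Then $g_t=\rho_{\ell t}$ near $t=0$ and $g_t=\rho_{\ell(t-1)}$ near $t=1$. So $g_t$ extends to a smooth loop of symplectomorphisms, which equals $\hat\sigma_{-\ell t}$ on $\{r\geqslant1\}$.

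Let $\psi_t$ and $K_t$ be the loop and the Hamiltonian of Lemma~\ref{lem:word}. The map $D$ sends $\{r\geqslant1\}$ into itself and commutes with $\hat\sigma_t$. Hence, on this set,
\[\psi_t=\hat\sigma_{\ell t}\circ\hat\sigma_{-2\ell t}=\hat\sigma_{-\ell t},
\qquad\text{and so}\qquad dK_t=\ell\,dr.\]
As $M$ is connected, $K_t-\ell r$ depends only on $t$ there. Subtract this function of $t$ from $K_t$ and apply Lemma~\ref{lem:nat}.
\end{proof}

\begin{remark}
The isomorphism permutes the free homotopy classes of loops and preserves the relative Maslov index, as required for \cite[Corollary~1.4]{U}. Indeed, for any cylinder $\tilde u$ joining two orbits, $d\psi_t$ carries a symplectic trivialization along $\tilde u$ to one along $u$. By \eqref{eq:conj}, the linearized flows of $\tilde H$ and $H$ have the same matrices in these trivializations.
\end{remark}

\subsection{An example}
\begin{example}
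Lemma~\ref{lem:word} does not use the connectedness of $M$, so it can be seen at work on $T^*\mathbb{S}^1$, where $\lambda=p\,dq$ and $D(q,p)=(q,2p)$. The symplectic isotopy $g_t(q,p)=(q+b(t),p+c(t))$ is Hamiltonian only if $c\equiv0$. We have
\[D^{-1}g_t^2D(q,p)=(q+2b(t),p+c(t)),\qquad \psi_t(q,p)=(q+b(t),p).\]
The formula keeps the rotation and discards the translation, which carries the flux.
\end{example}

\section{Generalization}\label{sec:gen}

Theorem~4.13 of \cite{U} replaces the Reeb flow by an arbitrary loop of contactomorphisms. We recall its setting and derive it in the same way.

\subsection{Contact Hamiltonians as slopes}
For a 1-periodic function $h_t:M\to\R$, the isotopy generated by $rh_t$ on $M\times(0,\infty)$ covers a contact isotopy of $M$. The function $h$ is \textbf{admissible} if the time-one map of this contact isotopy preserves $\beta$ and has no fixed points. The group $HF(\id,h)$ is then defined as in Section~\ref{sec:HF}, with two changes near infinity \cite[Section~4.1]{U}. One requires $H_t=rh_t$, and the last two conditions in \eqref{eq:infinity} are imposed on $(\psi^H_t)^*J_t$.

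\subsection{Loops of contactomorphisms}
Let $\varphi_t$ be a loop of contactomorphisms of $M$, with $\varphi_t^*\beta=\kappa_t\beta$. Its lift
\[\hat\varphi_t(x,r):=\big(\varphi_t(x),r/\kappa_t(x)\big)\]
commutes with $D$ and is generated by a 1-periodic Hamiltonian $rk_t(x)$. Multiply this Hamiltonian by a function of $r$ that vanishes near $0$ and equals $1$ for $r\geqslant1/(2\max\kappa)$. The resulting Hamiltonian isotopy $\rho_t$ of $\hat W$ equals $\hat\varphi_t$ on $\{r>1/2\}$. The class of $\rho_1$ in $\pi_0\Symp_c(W,\omega)$ is the Biran--Giroux class $\Delta([\varphi])$.

\begin{theorem}
If $\Delta([\varphi])$ is trivial, then for every admissible $h$
\[HF(\id,h)\cong HF(\id,\tilde h),\qquad\text{where}\quad
\tilde h_t:=\frac{(h_t-k_t)\circ\varphi_t}{\kappa_t}.\]
\end{theorem}

\begin{proof}
Take an isotopy $\phi_t$ in $\Symp_c(W,\omega)$ from the identity to $\rho_1$, constant near both ends. Since $\rho_t\circ\rho_1^{-1}=\rho_{t-1}$, the path $g_t:=\rho_t\circ\phi_t^{-1}$ extends to a smooth loop. Near infinity it equals $\hat\varphi_t$, and hence so does the loop $\psi_t$ of Lemma~\ref{lem:word}. After subtracting a function of $t$, we have $K_t=rk_t$ near infinity.

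Given regular data $(H,J)$ of slope $h$, define $(\tilde H,\tilde J)$ by \eqref{eq:data}. Then $\tilde H_t=r\tilde h_t$ near infinity. The identities \eqref{eq:conj} hold for any Hamiltonian loop, and they give $\psi^{\tilde H}_1=\psi^H_1$ and $(\psi^{\tilde H}_t)^*\tilde J_t=(\psi^H_t)^*J_t$. So $\tilde h$ is admissible and $(\tilde H,\tilde J)$ is Floer data of slope $\tilde h$. The second paragraph of the proof of Lemma~\ref{lem:nat} now applies without change.
\end{proof}

\end{document}
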